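\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cell}{\mathtt{Cell}}
\newcommand{\tip}{\operatorname{tip}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Geodesic farthest-point Voronoi diagrams\\ in deterministic linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic $O(n+m)$-time algorithm for the geodesic farthest-point Voronoi diagram of $m$ weighted sites placed at vertices of a simple $n$-gon. Barba obtained this bound in expectation and asked for a deterministic algorithm; the best deterministic bound for $m=\Theta(n)$ was $O(n\log\log n)$. Our bound also holds for unweighted sites anywhere in the polygon once their geodesic hull is known. The proof shows that, along the Voronoi tree, the farthest geodesic distance agrees with a convex function on the Euclidean plane that can be read off the boundary of the polygon. For arbitrary sites of which $h$ have nonempty cells, we also show that the complexity of the problem is $\Theta(n+m\log(n+h))$.
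\end{abstract}

\section{Introduction}
Let $P$ be a simple polygon with $n$ vertices, and let $S\subset P$ be a set of $m$ \emph{sites} with weights $w(s)\ge 0$. For $x,y\in P$, write $\pi(x,y)$ for the shortest path from $x$ to $y$ in $P$, and $d(x,y)$ for its length. Put
\[ f_s(x)=w(s)+d(s,x),\qquad F(x)=\max_{s\in S}f_s(x). \]
A site $s$ is \emph{farthest} from $x$ if $f_s(x)=F(x)$, and $\cell(s)$ is the set of all such $x$. The points with two or more farthest sites form the \emph{Voronoi tree} $T$, which consists of segments and hyperbolic arcs. The cells and the tree make up the \emph{geodesic farthest-point Voronoi diagram} (FVD).

We assume \emph{general position}: $f_s(v)\ne f_t(v)$ for distinct sites $s,t$ whenever $v$ is a vertex of $P$ or $v=s$. For sites at vertices, and for unweighted sites, this is the usual requirement that no vertex be equidistant from two sites~\cite{AFW,Wang}. It can be enforced by perturbation~\cite{EM}. We work on a real RAM that finds roots of polynomials of bounded degree in constant time.

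\textbf{Related work.}
Aronov, Fortune and Wilfong~\cite{AFW} showed that the FVD has size $O(n+m)$ and computed it in $O((n+m)\log(n+m))$ time. Oh, Barba and Ahn~\cite{OBA} reduced this to $O(n\log\log n+m\log m)$, and to $O((n+m)\log\log n)$ for sites on the boundary $\partial P$. They also computed the restriction of the diagram to $\partial P$ in linear time. Oh and Ahn~\cite{OA} gave an $O(n+m\log m+m\log^2n)$ bound. Barba~\cite{Barba} reached expected time $O(n+m)$ for weighted sites at vertices, hence $O(n+m\log m)$ for arbitrary unweighted sites, and left derandomization open. Wang~\cite{Wang} then obtained $O(n+m\log m)$ deterministically, and Brewer and Wang~\cite{BW} recently studied implicit representations of the diagram.

Wang's algorithm uses a priority queue and logarithmic-time geodesic queries, and it is not linear when the order of the sites is known. For the basic case in which the sites are the vertices of $P$, the best deterministic bound has remained $O(n\log\log n)$. In a convex polygon, on the other hand, linear time has long been known through the algorithm of Aggarwal, Guibas, Saxe and Shor~\cite{AGSS}, which Klein and Lingas~\cite{KL} extended to Hamiltonian abstract Voronoi diagrams.

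\textbf{Our results.}
We compute the FVD of weighted sites at vertices in $O(n+m)$ deterministic time (Theorem~\ref{thm:main}). Sites given in order along $\partial P$ reduce to this case by subdividing edges. The same bound holds for unweighted sites in the interior if their geodesic hull is given. Both statements follow from a more general one: for any weighted sites, the whole diagram can be recovered in linear time from its refined restriction to $\partial P$ (Theorem~\ref{thm:extend}).

For arbitrary unweighted sites, $h$ of which have nonempty cells, we obtain $O(n+m\log(n+h))$ deterministic time and a matching lower bound (Section~\ref{sec:arbitrary}). This is never worse than $O(n+m\log m)$, and it is better when $\log(n+h)=o(\log m)$.

\textbf{Our approach.}
Comparing two geodesic distances at a point takes more than constant time, and this is what obstructs a direct use of~\cite{AGSS}. We remove the polygon from the problem altogether. The tangent plane of a function $f_s$ can pass above $F$ in a part of $P$ that lies behind a corner. We prove that a plane taken at a point of $T$, for a site farthest from that point, never passes above $F$ at another point of $T$ (Section~\ref{sec:straight}). It follows that the gradients of these planes make just one turn around the unit circle, in the order given by $\partial P$, however much $P$ winds. The planes fall into $O(n+m)$ groups, each described by an arc of directions. The upper envelope of a group is a function of constant complexity on the whole plane, and these functions behave like points in convex position (Section~\ref{sec:arcs}).

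Several ingredients come from earlier work. Oh, Barba and Ahn already applied~\cite{KL} to modified distance functions, locally, in each of their $O(n\log\log n)$ base cells. Khramtcova and Papadopoulou~\cite{KP} used arcs of directions as sites in a randomized algorithm for Euclidean farthest-segment diagrams. Their functions are $-\infty$ outside a region, whereas ours are convex and finite everywhere. The recursion in Section~\ref{sec:agss} is that of~\cite{AGSS}, with a merge in the style of Guibas and Stolfi~\cite{GS}. We prove it in the form we need.

\section{Preliminaries}
If $s\in\cell(s)$ for some site, then $\cell(s)=P$ by the triangle inequality and there is nothing to compute. We assume that this does not happen. For $x\ne s$, let $u_s(x)$ be the unit vector in which $\pi(s,x)$ arrives at $x$.

We use two standard facts. First, a locally shortest path in $P$ is shortest. Second, $f_s$ is convex along each segment in $P$~\cite{PSR}. Its one-sided derivative at $x\neq s$ in a unit direction $e$ is $\ip{u_s(x)}{e}$, unless the paths to points in that direction bend at $x$, in which case it is $1$. Hence, if $s$ is farthest from $x$,
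\begin{equation}\label{eq:tangent}
F(y)\ \ge\ F(x)+\ip{u_s(x)}{y-x}\qquad\text{whenever the segment $xy$ lies in $P$.}
\end{equation}

The next two statements go back to~\cite{AFW}. We include proofs that allow weights.

\begin{lemma}\label{lem:paths}
Let $x\in\cell(s)$.
\begin{enumerate}
\item[(a)] If $x\in\pi(s,y)$, then $y\in\cell(s)$.
\item[(b)] If $t\ne s$ is also farthest from $x$, then $u_t(x)\ne u_s(x)$.
\item[(c)] The set $\pi(s,x)\cap\cell(s)$ is a subpath ending at $x$. Its first point, denoted $\tip(x)$, lies in $T$, and its other points do not.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For each site $t$ we have $f_t(y)\le f_t(x)+d(x,y)\le f_s(x)+d(x,y)=f_s(y)$.

(b) Otherwise the last segments of the two paths overlap. The shorter one starts at a point $v$ with $f_s(v)=f_t(v)$, and $v$ is a vertex or one of $s,t$. This contradicts general position.

(c) By (a), the set is a subpath from some point $z\ne s$ to $x$. The points just before $z$ have other farthest sites, so $z\in T$ by continuity. Suppose that a later point $z'$ has a farthest site $t\neq s$. Then $f_t(z')=F(z)+d(z,z')\ge f_t(z)+d(z,z')$. So $\pi(t,z')$ passes through $z$, and $u_t(z')=u_s(z')$, contradicting (b).
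\end{proof}

\begin{corollary}\label{cor:tree}
The set $T$ is a tree.
\end{corollary}
\begin{proof}
Overlaying the shortest-path maps of the sites shows that $T$ is a finite union of points, segments and hyperbolic arcs. The map $\tip:P\to T$ fixes $T$. It is also continuous: if $x_k\to x$ within $\cell(s)$, then every limit point of $\tip(x_k)$ lies in $T\cap\cell(s)\cap\pi(s,x)$ and therefore equals $\tip(x)$. So $T$ is a retract of a disk, and is contractible.
\end{proof}

Following~\cite{ABB,OBA}, we describe distances by triangles. An \emph{apexed triangle} of a site $s$ is a possibly degenerate triangle $\Delta\subseteq P$ with the following properties. Its \emph{base} lies on an edge of $P$, and $s$ is the only farthest site on the relative interior of the base. Its \emph{apex} $a$ is $s$ or a vertex of $P$, and $a\in\pi(s,x)$ for all $x\in\Delta$. Thus $f_s(x)=f_s(a)+|x-a|$ on $\Delta$. A \emph{boundary diagram} is a counterclockwise list of apexed triangles, with their values $f_s(a)$, whose bases subdivide $\partial P$.

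\begin{theorem}[\cite{OBA,Barba}]\label{thm:boundary}
Suppose that (i) the sites are weighted vertices of $P$, or (ii) the sites are unweighted and their geodesic hull is given. Then a boundary diagram with $O(n+m)$ triangles can be computed deterministically in $O(n+m)$ time.
\end{theorem}

This is the first step of the algorithm of Oh, Barba and Ahn~\cite[Sections 3, 6 and 7]{OBA}, and it rests on~\cite{HS,ABB}.\footnote{The hash table in~\cite[Section 3]{OBA} only puts the triangles of a funnel in order. A traversal of the shortest-path tree of the funnel does the same.} For the weighted form (i), Theorem 2.2 and Lemma 2.4 of~\cite{Barba} provide the boundary cells and their funnels, and the triangles come from the shortest-path maps of the funnels~\cite{GHLST}. For (ii), see also~\cite[Section 3]{Wang}.

\begin{lemma}\label{lem:cover}
The sets $\Delta\cap\cell(s)$ cover $P$, where $\Delta$ ranges over the nondegenerate triangles of a boundary diagram and $s$ is the site of $\Delta$.
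\end{lemma}
\begin{proof}
Call the sites, the vertices and the endpoints of bases \emph{special}. The sets in question are closed, so it suffices to cover each interior point $x$ that lies on no line through two special points. Let $s$ be farthest from $x$, and let $b$ be the start of the last segment of $\pi(s,x)$. Extend this segment until it meets $\partial P$. It does so transversally, at a point $y$ in the relative interior of a base. By Lemma~\ref{lem:paths}(a), the triangle with this base belongs to $s$. Its apex is a special point on the last segment $by$ of $\pi(s,y)$, so it is $b$. The triangle therefore contains $x$.
\end{proof}

\section{Straightening the geodesics}\label{sec:straight}
\subsection{Supporting planes}
The following lemma is the main new observation. It says that on $T$, inequality~\eqref{eq:tangent} needs no visibility assumption.

\begin{lemma}\label{lem:key}
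Let $x,x'\in T$, let $s$ be farthest from $x$, and let $u=u_s(x)$. Then
\[F(x')\ge F(x)+\ip{u}{x'-x}.\]
\end{lemma}
\begin{proof}
Assume $x\ne x'$. Let $x=p_0,p_1,\dots,p_k=x'$ be the endpoints and bends of $\pi(x,x')$, and let $e_i$ be the unit vector from $p_{i-1}$ towards $p_i$. Put $u_0=u$. For $0<i<k$, put $u_i=u_t(p_i)$, where $t$ is the farthest site of $p_i$. Let $\angle(\cdot,\cdot)\in[0,\pi]$ denote the angle between two vectors. We claim that
\begin{equation}\label{eq:angle}
\angle(u_{i-1},e_i)\le\angle(u,e_i)\qquad(1\le i\le k).
\end{equation}
Together with~\eqref{eq:tangent}, this gives $F(p_i)-F(p_{i-1})\ge\ip{u_{i-1}}{p_i-p_{i-1}}\ge\ip{u}{p_i-p_{i-1}}$, and summing over $i$ proves the lemma.

The claim is trivial for $i=1$. Assume it for some $i<k$. Applying~\eqref{eq:tangent} at both ends of $p_{i-1}p_i$ gives $\ip{u_i}{e_i}\ge\ip{u_{i-1}}{e_i}$. Hence
\[\angle(u_i,e_i)\le\angle(u_{i-1},e_i)\le\angle(u,e_i).\]

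Let $\theta=\angle(e_i,e_{i+1})>0$ be the turn at the reflex vertex $p_i$, and let $t$ be the farthest site of $p_i$. The directions that lead from $p_i$ into $P$ form an interval containing $-e_i$, $e_{i+1}$ and $-u_i$. Measured within this interval, the angle between $-e_i$ and $e_{i+1}$ is $\pi+\theta$. Let $\alpha$ and $\beta$ be the angles, measured in the same way, from $-u_i$ to $-e_i$ and from $-u_i$ to $e_{i+1}$.

If $\alpha>\pi$, then $\pi(t,p_i)$ followed by $\pi(p_i,x)$ is locally shortest, so it is $\pi(t,x)$. As $p_i\in\cell(t)$, Lemma~\ref{lem:paths} would give $x\notin T$. Therefore $\alpha\le\pi$. Likewise $\beta\le\pi$, because $x'\in T$. It follows that $-u_i$ lies between $-e_i$ and $e_{i+1}$, and so $\alpha+\beta=\pi+\theta$. Now $\angle(u_i,e_i)=\alpha$ and $\angle(u_i,e_{i+1})=\pi-\beta=\alpha-\theta$. Consequently
\[\angle(u_i,e_{i+1})=\angle(u_i,e_i)-\theta\le\angle(u,e_i)-\theta\le\angle(u,e_{i+1}),\]
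where the last step is the triangle inequality for angles. This proves~\eqref{eq:angle}.
\end{proof}

\subsection{The essential triangles}
Fix a boundary diagram and discard its degenerate triangles. A remaining triangle of a site $s$ is \emph{essential} if its apex is not in $\cell(s)$. The test takes constant time, since the boundary diagram gives the farthest site of every vertex. By Lemma~\ref{lem:paths}, a triangle that is not essential lies entirely in $\cell(s)$ and misses $T$.

Let $\Delta_1,\dots,\Delta_N$ be the essential triangles in counterclockwise order. Let $s_i$ and $a_i$ be the site and apex of $\Delta_i$, and put $c_i=f_{s_i}(a_i)$. Let $I_i$ be the closed arc of unit vectors that point from $a_i$ to the base. Define, on the whole plane,
\begin{equation}\label{eq:g}
L_{i,u}(x)=c_i+\ip{u}{x-a_i},\qquad g_i(x)=\max_{u\in I_i}L_{i,u}(x).
\end{equation}
On $\Delta_i$ we have $g_i=f_{s_i}$.

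For $u$ in the interior of $I_i$, the segment from $a_i$ to the base in direction $u$ enters $\cell(s_i)$ at a point
\[x_i(u)=a_i+\tau_i(u)\,u\ \in T,\qquad \tau_i(u)>0.\]
We call $x_i(u)$ a \emph{tip}, and the rest of the segment its \emph{spoke}. To compute the FVD it suffices to compute the functions $\tau_i$. Since $L_{i,u}(x)=F(x_i(u))+\ip{u}{x-x_i(u)}$, Lemma~\ref{lem:key} and continuity in $u$ give
\begin{equation}\label{eq:below}
g_i\le F\quad\text{on }T,\text{ for every }i.
\end{equation}

\begin{lemma}\label{lem:order}
The arcs $I_1,\dots,I_N$ have disjoint interiors and appear in this order counterclockwise around the unit circle.
\end{lemma}
\begin{proof}
Suppose that $u$ is interior to both $I_i$ and $I_j$. The affine functions $L_{i,u}$ and $L_{j,u}$ have the same gradient. Each is at most $F$ on $T$, with equality at some point of $T$, so they are equal. Thus $c_i-c_j=\ip{u}{a_i-a_j}$ for an open arc of vectors $u$, which forces $a_i=a_j$. The ray from this apex in direction $u$ then first meets $\partial P$ in the relative interior of both bases. Hence $i=j$.

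For the order, let $x,x'\in T$, and let $u\ne u'$ be directions in which paths from farthest sites arrive at $x$ and $x'$ respectively. Applying Lemma~\ref{lem:key} in both directions gives $\ip{u-u'}{x-x'}\ge0$. If $x+\lambda u=x'+\lambda'u'$ with $\lambda,\lambda'\ge0$, then
\[0\le\ip{u-u'}{\lambda'u'-\lambda u}=-(\lambda+\lambda')(1-\ip{u}{u'}),\]
so $\lambda=\lambda'=0$. Extend spokes to infinite rays in the plane. We have shown that two such rays with different directions can meet only at a common tip. Moreover, a ray meets $T$ only at its tip, because by Lemma~\ref{lem:paths}(b) every point of $T$ has an arrival direction different from that of the ray.

Take one spoke from each of three essential triangles. Their union with $T$ is a tree by Corollary~\ref{cor:tree}, and the three ends of the spokes on $\partial P$ span a tripod in it. The tripod lies in $P$, so its legs leave its branch point in the cyclic order of their ends along $\partial P$. Extending the three spokes to infinity creates no intersection. Hence this is also the cyclic order of the three rays at infinity, which is the order of their directions.
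\end{proof}

\section{The diagram of the arcs}\label{sec:arcs}
The polygon plays no role in this section. We are given functions $g_1,\dots,g_N$ of the form~\eqref{eq:g}, whose arcs are \emph{pairwise disjoint} and in counterclockwise order. We write $(i,j)$ for the set of indices strictly between $i$ and $j$ in counterclockwise order. Comparing maximizers at $x$ and $x'$, and using the connectedness of $I_k$, we get
\begin{equation}\label{eq:mean}
g_k(x)-g_k(x')=\ip{v_k}{x-x'}\qquad\text{for some }v_k\in I_k.
\end{equation}

\subsection{A family of triangulations}
\begin{lemma}\label{lem:bisector}
For $i\ne j$, the set $\{g_i=g_j\}$ is a curve. It can be parametrized by $\mathbb R$ so that $g_k-g_i$ is an increasing bijection onto $\mathbb R$ for each $k\in(i,j)$, and a decreasing one for each $k\in(j,i)$.
\end{lemma}
\begin{proof}
The arcs $I_i$ and $I_j$ are strictly separated by a line. By~\eqref{eq:mean}, the Lipschitz function $g_i-g_j$ grows along a normal of this line at a rate bounded away from zero. So its zero set is the graph of a continuous function over the line.

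Let $x\ne x'$ be on this curve. By~\eqref{eq:mean}, $x-x'$ is orthogonal to the chord $v_iv_j$, and
\[(g_k-g_i)(x)-(g_k-g_i)(x')=\ip{v_k-v_i}{x-x'}.\]
The absolute value of the right side is $|x-x'|$ times the distance from $v_k$ to the line $v_iv_j$. This distance is bounded away from zero, since the arcs are disjoint and closed. The sign is the same for all $k\in(i,j)$, and opposite for all $k\in(j,i)$. The lemma follows.
\end{proof}

In particular, any three of the functions agree at exactly one point. Assume from now on that no four agree at a point. For a set $X$ of indices, let $D(X)$ be the graph on $X$ in which $ij$ is an edge if $g_i(x)=g_j(x)=\max_{k\in X}g_k(x)$ for some $x$. We draw $X$ as the vertices of a convex polygon. The definition gives the following \emph{heredity} property:
\begin{center}
if $Y\subseteq X$, every edge of $D(X)$ with both ends in $Y$ is an edge of $D(Y)$.
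\end{center}

\begin{lemma}\label{lem:triangulation}
The graph $D(X)$ is a triangulation of the polygon $X$.
\end{lemma}
\begin{proof}
Suppose that edges $ik$ and $jl$ cross, and that they are witnessed by points $x$ and $x'$. Let $\mu$ be the difference between the maxima over $X$ at $x$ and at $x'$. By~\eqref{eq:mean}, the linear function $\ip{\cdot}{x-x'}$ is at least $\mu$ at $v_i,v_k$ and at most $\mu$ at $v_j,v_l$. The two chords cross, so the function equals $\mu$ at all four points. Thus $x=x'$ and four functions agree there, a contradiction.

Given $i,j$, let $\lambda_k$ be the parameter at which $g_k-g_i$ vanishes on the curve of Lemma~\ref{lem:bisector}. Then $ij$ is an edge exactly when $\lambda_l\le\lambda_k$ for all $l\in X\cap(j,i)$ and $k\in X\cap(i,j)$. So every side of the polygon is an edge. If $ij$ is an edge and $k$ minimizes $\lambda_k$ over $X\cap(i,j)$, then the point with parameter $\lambda_k$ witnesses the edges $ik$ and $kj$. Repeating this step from a side produces a triangulation, and no further edge can be added to it without a crossing.
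\end{proof}

\subsection{Computing the triangulation}\label{sec:agss}
A \emph{test} computes $D(X)$ for a set $X$ of four indices. We assume that a test takes constant time. Beyond this, we use only heredity and Lemma~\ref{lem:triangulation}. Triangulations are stored as sorted adjacency lists, which bucket sorting builds from a list of edges in linear time.

We first describe how to insert an index $r$ into $D(X)$. Let $\Omega(r)$ be the polygon spanned by the neighbors of $r$ in $D(X\cup\{r\})$. It contains the side of $X$ that faces $r$, and may consist of that side alone. By heredity, the sides of $\Omega(r)$ are edges of $D(X)$, and the two triangulations agree outside it. We find $\Omega(r)$ by a search that starts at the side facing $r$. When the search reaches an edge $ij$, the next triangle $ijk$ lies in $\Omega(r)$ if and only if $rk$ is an edge of $D(\{i,j,k,r\})$. Indeed, $D(X\cup\{r\})$ contains $rk$ if the triangle lies in $\Omega(r)$, and contains $ij$ otherwise. So insertion takes time proportional to the size of $\Omega(r)$.

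\begin{lemma}\label{lem:merge}
For disjoint sets $X,Y$ with union $Z$, we can compute $D(Z)$ from $D(X)$ and $D(Y)$ in $O(|Z|)$ time.
\end{lemma}
\begin{proof}
Call an edge \emph{mixed} if it joins $X$ to $Y$. A triangle has zero or two mixed edges. So the triangles of $D(Z)$ with mixed edges form strips that begin and end at mixed sides of the polygon $Z$. We trace each strip once. Along the way, we delete from the lists of $D(X)$ and $D(Y)$ some edges that are not in $D(Z)$.

Suppose that we have reached the mixed edge $ij$, with $i\in X$ and $j\in Y$, and seek the third vertex $z$ of the next triangle. Let $p_1,p_2,\dots$ be the remaining neighbors of $i$ on the unvisited side of $ij$, starting with the one nearest to $j$. While $p_2$ exists and $jp_2$ is an edge of $D(\{i,j,p_1,p_2\})$, delete $ip_1$ and renumber. By heredity, the deleted edges are not in $D(Z)$.

We claim that if $z\in X$, this loop stops with $p_1=z$. By heredity, $z=p_k$ for some $k$. Suppose that $k\ge2$, and let $W=\{i,j,p_1,\dots,p_k\}$. The triangulation $D(W\setminus\{j\})$ is the fan at $i$, and $D(W)$ contains the triangle $ijp_k$. So every diagonal of the polygon $jp_1\cdots p_k$ in $D(W)$ is incident to $j$. In particular $jp_2$ is an edge of $D(W)$, and the loop continues. This proves the claim.

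The same procedure at $j$ gives a second candidate. If both candidates exist, one test on them together with $i$ and $j$ identifies $z$. We then delete all remaining edges that leave a corner of $ijz$ through its interior. These edges are consecutive in their lists, next to the current position at $i$ or $j$, or next to the known side of the triangle at $z$. Removing them exposes the first candidates for the next step. At the start of a strip, the first candidates are at the ends of their lists. Each step thus costs $O(1)$ plus the number of deletions.

Finally, an edge of $D(X)$ that is not in $D(Z)$ leaves an endpoint through the interior of a triangle of $D(Z)$. By heredity this triangle has a vertex in $Y$, so the edge has been deleted. The same holds for $D(Y)$. Hence the surviving edges and the mixed edges form $D(Z)$.
\end{proof}

\begin{lemma}\label{lem:color}
There is a constant $\kappa$ with the following property. For large $N$, we can partition $\{1,\dots,N\}$ in $O(N)$ time into a blue set $B$ and a red set $R$, with no two red indices adjacent, so that at least $N/10$ red indices $r$ have fewer than $\kappa$ triangles in their polygon $\Omega(r)$ in $D(B)$.
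\end{lemma}
\begin{proof}
Say that $i$ \emph{beats} $i+1$ if $D(\{i-1,i,i+1,i+2\})$ contains the diagonal that cuts off $i$. Otherwise $i+1$ beats $i$. This orients the cycle $1,\dots,N$. An ear of $D(\{1,\dots,N\})$ beats both of its neighbors, so the orientation is acyclic. Process the indices with winners before losers, and color an index red unless a red neighbor beats it. No two red indices are adjacent, and each blue index is beaten by a red neighbor. So consecutive red indices are separated by one or two blue ones, and $|R|\ge N/3$.

Let $r,r'$ be consecutive red indices. We claim that $rr'$ is not an edge of $D(B\cup\{r,r'\})$. If $r'=r+2$, then one of the two beats $r+1$, and heredity excludes $rr'$. If $r'=r+3$, then $r$ beats $r+1$ and $r'$ beats $r+2$. This excludes both diagonals of the quadrilateral $r,r+1,r+2,r'$, and hence also its side $rr'$. It follows that some edge of $D(B\cup\{r,r'\})$ with blue ends crosses $rr'$. By heredity, this edge separates $\Omega(r)$ from $\Omega(r')$.

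Consider the dual tree of $D(B)$, with one leaf for each side of the polygon. Let $U(r)$ be the subtree formed by the leaf facing $r$ and the triangles of $\Omega(r)$. We have shown that consecutive red indices have disjoint subtrees. Call $r$ \emph{small} if $|U(r)|\le\kappa$.

To count the small indices, root the tree at a triangle. Repeatedly mark and cut off a lowest node whose remaining subtree has more than $\kappa$ nodes. Then also mark all lowest common ancestors of marked nodes. Removing the marked nodes leaves $O(1+N/\kappa)$ components, each with at most $\kappa$ nodes and at most two marked neighbors. The leaves in a component form at most two runs in the cyclic order.

Let $Q$ be the path between the marked neighbors of a component, possibly a single node. Take three consecutive red indices $r_1,r_2,r_3$ whose leaves lie in one run. The paths from these leaves reach $Q$ at nodes $z_1,z_2,z_3$, which appear in this order along $Q$, possibly with coincidences. If $r_j$ is not small, then $U(r_j)$ contains the part of $Q$ from $z_j$ to one of its ends. So if none of the three is small, $U(r_2)$ meets $U(r_1)$ or $U(r_3)$, which is impossible. At least $|R|/3-O(1+N/\kappa)$ red indices are therefore small. This is at least $N/10$ when $\kappa$ and $N$ are large enough.
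\end{proof}

\begin{theorem}\label{thm:arcs}
The triangulation $D(\{1,\dots,N\})$ can be computed deterministically in $O(N)$ time.
\end{theorem}
\begin{proof}
Bounded $N$ is handled by insertion. Otherwise apply Lemma~\ref{lem:color} and compute $D(B)$ recursively. Find the small red indices by searches of $O(\kappa)$ steps each. Greedily choose a maximal set $C$ of small indices whose polygons $\Omega(r)$ share no edge of $D(B)$. A chosen index excludes only indices whose leaves are within distance $O(\kappa)$ of its own in a tree of maximum degree three. So $|C|\ge\gamma N$ for a constant $\gamma>0$.

Insert the indices of $C$ one by one. No insertion changes a triangle that another one examines, so each takes constant time. This gives $D(B\cup C)$. Compute $D(R\setminus C)$ recursively and merge by Lemma~\ref{lem:merge}. The two recursive calls have total size at most $(1-\gamma)N$, and the other work is $O(N)$. The total time is therefore linear.
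\end{proof}

\section{Computing the FVD}
We return to the essential triangles. By Lemma~\ref{lem:order} their arcs are already sorted, but they may share endpoints. Shorten each base by a fraction $\varepsilon$ at both ends and add $\delta_i$ to $c_i$, where $1\gg\varepsilon\gg\delta_1\gg\dots\gg\delta_N>0$. The perturbed arcs are disjoint. No four perturbed functions agree at a point, since this excludes only finitely many values of each $\delta_i$ once the earlier parameters are fixed.

The perturbation is symbolic~\cite{EM}. A test is a first-order statement of constant size about four triangles and five infinitesimals, so it takes constant time by quantifier elimination. Its outcome is also valid for arbitrarily small real perturbations. Let $D$ be the triangulation computed by Theorem~\ref{thm:arcs}.

We now recover the tips from $D$ and the unperturbed functions. Let $u$ be interior to $I_i$, and let $j\ne i$. Since $u\notin I_j$, equation~\eqref{eq:mean} shows that
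\[\lambda\longmapsto c_i+\lambda-g_j(a_i+\lambda u)\]
increases at a rate bounded away from zero. Let $\tau_{ij}(u)$ be the least $\lambda\ge0$ at which this function is nonnegative. Then $\tau_{ij}$ is a continuous, piecewise algebraic function of constant complexity.

\begin{lemma}\label{lem:neighbors}
For $u$ interior to $I_i$, we have $\tau_i(u)=\max_j\tau_{ij}(u)$, where $j$ ranges over the neighbors of $i$ in $D$.
\end{lemma}
\begin{proof}
Let $x=x_i(u)$. By~\eqref{eq:below}, $g_j(x)\le F(x)=c_i+\tau_i(u)$. So $\tau_{ij}(u)\le\tau_i(u)$ for all $j\neq i$. The points just before $x$ on the segment $a_ix$ are not in $\cell(s_i)$. By Lemma~\ref{lem:cover} and closedness, $x\in\Delta\cap\cell(s)$ for some triangle $\Delta$ of a site $s\ne s_i$. Since $x\in T$, this triangle is essential, say $\Delta=\Delta_j$. Then $g_j(x)=F(x)$, and so $\tau_{ij}(u)=\tau_i(u)>0$. Thus the formula holds if $j$ ranges over all indices other than $i$.

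Fix $u$ and take a sequence of real perturbations that tend to zero and have triangulation $D$. The perturbed values $\tilde\tau_{ij}(u)$ converge to $\tau_{ij}(u)$. Eventually $u$ lies in the shortened arc of $i$, and the largest value $\tilde\tau_{ij}(u)$ is positive. For an index $j$ attaining it, the perturbed functions of $i$ and $j$ are both maximal at $a_i+\tilde\tau_{ij}(u)u$. So $ij$ is an edge of $D$. Passing to a subsequence on which $j$ is constant proves the lemma.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $j\in(i,k)$, and let $u$ precede $u'$ counterclockwise in the interior of $I_i$. Then we cannot have both $\tau_{ij}(u)>\tau_{ik}(u)$ and $\tau_{ik}(u')>\tau_{ij}(u')$.
\end{lemma}
\begin{proof}
Suppose that both hold. Put $x=a_i+\tau_{ij}(u)u$ and $x'=a_i+\tau_{ik}(u')u'$, and let $\mu=\tau_{ij}(u)-\tau_{ik}(u')$. Both points differ from $a_i$, so
\[\ip{u}{x-x'}>\mu>\ip{u'}{x-x'}.\]
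We also have $g_j(x)=c_i+\tau_{ij}(u)>g_k(x)$ and $g_k(x')=c_i+\tau_{ik}(u')>g_j(x')$. By~\eqref{eq:mean}, there are $v\in I_j$ and $v'\in I_k$ with
\[\ip{v}{x-x'}>\mu>\ip{v'}{x-x'}.\]
The vectors $u,u',v,v'$ are in cyclic order and lie alternately on the two sides of a line. This is impossible on a circle.
\end{proof}

\begin{theorem}\label{thm:extend}
For any weighted sites in $P$, the FVD can be computed deterministically in $O(M)$ time from a boundary diagram with $M$ triangles.
\end{theorem}
\begin{proof}
If all triangles belong to one site, its cell is $P$. Otherwise, select the essential triangles and compute $D$ in $O(M)$ time.

For each $i$, consider the functions $\tau_{ij}$ of the neighbors of $i$, in clockwise order from $i$. By Lemma~\ref{lem:cross}, each of them is at most any given earlier one up to some direction, and at least that one afterwards. This direction can be found in constant time. The usual stack scan for an upper envelope therefore takes time proportional to the degree of $i$. By Lemma~\ref{lem:neighbors}, the envelope is $\tau_i$. The degrees in $D$ sum to $O(M)$.

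We now know the part of each $\Delta_i$ that lies beyond its curve of tips. By Lemma~\ref{lem:cover}, these regions and the nonessential triangles subdivide $P$, each within the cell of its site. The same lemma shows that the tips cover $T$ up to finitely many points. Each arc of $T$ is reported from both sides with the same pair $\{i,j\}$, since at most two unit vectors have a given inner product with the tangent of the arc. A bucket sort matches the two copies and assembles the tree.
\end{proof}

Combining Theorems~\ref{thm:boundary} and~\ref{thm:extend} gives the main result.

\begin{theorem}\label{thm:main}
Let $P$ be a simple $n$-gon. The FVD of $m$ weighted sites at vertices of $P$ can be computed deterministically in $O(n+m)$ time. The same holds for $m$ unweighted sites anywhere in $P$ whose geodesic hull is given.
\end{theorem}

\section{Arbitrary sites}\label{sec:arbitrary}
In this section the sites are unweighted and unordered, and $h$ of them have nonempty cells. We assume general position in the sense of~\cite{AFW}. Then each cell meets $\partial P$ in a connected set, and the cells are separated along $\partial P$ by the leaves of the Voronoi tree~\cite{AFW}. After $O(n)$ preprocessing, a geodesic distance can be computed in $O(\log n)$ time~\cite{GH}. The FVD of any $k$ sites can be computed in $O(n+k\log k)$ time~\cite{Wang}. The upper bound below combines these results with Chan's grouping technique~\cite{Chan}.

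\begin{theorem}
The FVD can be computed deterministically in $O(n+m\log(n+h))$ time.
\end{theorem}
\begin{proof}
Try $H=n,n^2,n^4,\dots$ in turn. If $H^2>m$, compute the FVD directly in $O(n+m\log H)$ time. Otherwise, split $S$ into $O(m/H^2)$ groups of at most $H^2$ sites and compute the diagram of each group. This takes $O(m\log H)$ time. A farthest site of a point of $\partial P$ can then be found in $O((m/H^2)\log H)$ time, using one binary search and one distance query per group.

Start with $A=\{p,q\}$, where $p$ is farthest from some vertex and $q$ is farthest from $p$. In each round, compute the diagram of $A$ and query its at most $|A|$ leaves. If some leaf has a farthest site in $S$ that is strictly farther than all of $A$, add one such site to $A$. Every site of $A$ has a nonempty cell in the diagram of $S$. So if $|A|$ exceeds $H$, then $h>H$ and we move to the next value of $H$. All rounds for one value take $O(m\log H)$ time.

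If a round adds no site, then $A$ and $S$ have the same function $F$, and we output the diagram of $A$. To see this, suppose that a site $t$ is strictly farther than all of $A$ from some point. Extending the path from $t$, we may take that point to be $y\in\partial P$. It lies strictly between the two leaves that bound the boundary chain of some $s\in A$. In the diagram of $A\cup\{t\}$, the cell of $s$ contains both leaves. However, it misses $y$, and it misses a point of the complementary chain. This contradicts connectedness.

The last value of $H$ is at most $\max(n,h^2)$, and the costs grow geometrically.
\end{proof}

The lower bound is for algebraic computation trees, which as usual must be correct on all inputs. The term $m\log h$ is the analogue of the bound of Kirkpatrick and Seidel~\cite{KS}. The term $m\log n$ is needed even when there are only two cells.

\begin{theorem}
For $3\le h\le m$, computing the FVD takes $\Omega(n+m\log(n+h))$ steps on some input with $n$ vertices, $m$ sites and at most $h$ nonempty cells.
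\end{theorem}
\begin{proof}
The bound $\Omega(n+m)$ is trivial. For the other terms, fix $P$ and at most $h$ of the sites. Let the remaining $q\ge m/3$ sites move on a curve in $P$ with a rational parametrization of bounded degree. Call a parameter \emph{good} if its point is strictly closer than the farthest fixed site to every point of $P$. Call it \emph{bad} if its point is strictly farther than all fixed sites from some point of $P$. Suppose that there are $k$ good parameters with a bad one between any two.

Cut the computation tree at its worst-case depth on inputs with at most $h$ cells. Accept if it has finished and only fixed sites have cells. All tuples of good parameters are accepted, and no tuple with a bad parameter is. So the accepted subset of $\mathbb R^q$ has at least $k^q$ components. By Ben-Or's theorem~\cite{BenOr}, the depth is $\Omega(q\log k-q)$. We give one construction with $k=\Omega(h)$ and one with $k=\Omega(n)$, for large $h$ and large $n$ respectively. In both, edges are subdivided to reach $n$ vertices.

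For the first, let $P$ be a triangle containing the unit disk. Fix $k=\min(h,\lfloor m/2\rfloor)$ sites at the vertices of a regular polygon on the unit circle. Move the others on a slightly smaller concentric circle. A point in the direction of a fixed site is good, because it is interior to the convex hull of the fixed sites. A point halfway between two consecutive such directions is bad, as seen from the opposite point of the unit circle.

For the second, use the parabola $\Gamma(x)=(x,x^2)$, $1\le x\le2$, and its evolute $E(x)=(-4x^3,\frac12+3x^2)$, which is a concave arc. The segment from $E(x)$ to $\Gamma(x)$ is tangent to $E$ and has length $\rho(x)=\frac12(1+4x^2)^{3/2}$. The length of $E$ between $E(2)$ and $E(x)$ is $\rho(2)-\rho(x)$.

Choose $2=x_0>x_1>\dots>x_{2k}=1$ and put $v_i=E(x_i)$. Join $v_{i-1}$ to $v_i$ by two segments inside the triangle bounded by their chord and their two tangents. The possible lengths form an interval that contains the length of the arc in its interior. For small $\eta>0$, we can therefore make the chain from $v_0$ to $v_i$ have length $\rho(2)-\rho(x_i)+(-1)^i\eta$ for every $i\ge1$. This chain is concave and runs from $(-32,12.5)$ to $(-4,3.5)$. Close it to a polygon $P$ through the points
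\[(-4,0),\ (3,0),\ (3,20),\ (-33,20),\ (-33,-1000),\ (-32,-1000).\]
The path from $v_0$ to $\Gamma(x_i)$ follows the chain to $v_i$ and then the tangent. Hence
\[d(v_0,\Gamma(x_0))=\rho(2),\qquad d(v_0,\Gamma(x_i))=\rho(2)+(-1)^i\eta\quad(i\ge1).\]
Fix the two sites $\Gamma(x_0)$ and $(-33,-1000)$. The second is the only farthest site of every point of $P$ on or above the horizontal axis. All paths from $\Gamma$ to points below that axis pass through $v_0$. So $x_i$ is good for odd $i$ and bad for even $i\ge2$. The polygon has $4k+7$ vertices, as required.
\end{proof}

\end{document}
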